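\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Undecidability of oscillation\\ in mass-action networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

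\begin{abstract}
We study the problem of deciding whether a mass-action network oscillates
for some choice of its rate constants. In flux coordinates the analogous
questions about equilibria become systems of polynomial conditions, so an
algorithm answers them. We carry these coordinates over to periodic orbits
and prove that no algorithm decides whether a network admits a periodic
orbit, an attracting periodic orbit, or a linearly stable one. This remains
true for networks that conserve the number of molecules, with either a fixed
bound on the numbers of species and reactions or a fixed bound on the
molecularity. For attracting orbits, we show that stability can impose any
strict polynomial inequality on the mean fluxes, and that resonance with a
planar oscillator forces a ratio of rate constants to be close to an integer.
For arbitrary periodic orbits, a sum-of-squares certificate forces the fluxes
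to follow a prescribed quadratic vector field, whatever the rate constants
are. Each construction encodes Hilbert's tenth problem. The bound on the
molecularity is large, and bimolecular networks are not covered.
\end{abstract}

\section{Introduction}\label{sec:intro}

Chemical clocks occur in the Belousov--Zhabotinsky reaction, in glycolysis
and in protein phosphorylation. A mechanism proposed for such a clock is
refuted if it cannot oscillate for any values of its kinetic parameters.
Since these parameters are seldom all measured, the question is put to the
network alone: which networks have a periodic orbit for some positive rate
constants, and which have a stable one? This is a standing problem of
chemical reaction network theory. \citet{ConradiShiu2018} raise it for
protein modification networks and call for tools that establish or preclude
sustained oscillation, and \citet{Banaji2018} approaches it for general
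networks through minimal oscillating ones. We ask whether the problem has a
general solution, that is, a criterion that can be checked in finitely many
steps on any given network.

Many partial criteria are known. Periodic orbits are excluded by deficiency
zero \citep{Feinberg2019} and by Lyapunov functions for compound matrices
\citep{AngeliAlRadhawiSontag2022}, and limit cycles do not occur in
bimolecular networks of two species \citep{Pota1983}. In the other direction,
stable oscillation survives several enlargements of a network
\citep{Banaji2018}, and the smallest bimolecular networks with a Hopf
bifurcation have been classified \citep{BanajiBoros2023}. Whether some
equilibrium has a pair of imaginary eigenvalues is a first-order question
about real numbers. It is therefore decidable \citep{Tarski1951}, and it can
often be decided in practice \citep{ErramiEtAl2015}; a recent instance is the
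exclusion of Hopf bifurcations from the dual futile cycle
\citep{Vassena2026}. To our knowledge, it has not been known whether
oscillation itself is decidable.

Our starting point is the treatment of canard explosions by
\citet{BeldimanHalanay2026}. Following \citet{Clarke1980}, they replace the
rate constants by the fluxes and the reciprocal concentrations at a point,
which can be chosen independently. The onset of oscillation is then governed
by forms in the fluxes, among them the determinant of the fast Jacobian, and
a linear identity between fluxes can obstruct it for all rate constants at
once. We use these two devices in the opposite direction. Instead of
computing the forms and the certificates of a given network, we prescribe
them and build the network. Along a periodic orbit the mean fluxes take the
place of the stationary ones, and the reciprocal concentrations become free
time constants.

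Our first result is a calculus of tests (Theorem~\ref{thm:tests}). To a
system driven by a planar oscillator one can add species in such a way that a
stable oscillation survives iff its mean fluxes satisfy a given strict
polynomial inequality. Products come from the determinant form. A further
test compares a flux with the phase of the oscillator.

The second result produces integers (Theorem~\ref{thm:res}). Finitely many
tests force a linear resonator to be tuned to a harmonic of the oscillator,
and force a ratio of rate constants to approximate the number of that
harmonic. Hence every Diophantine equation can be turned into a network that
has a linearly stable periodic orbit, for some rate constants, if the
equation is solvable, and otherwise has no attracting periodic orbit for any
rate constants (Theorem~\ref{thm:stable}).

The third result drops stability (Section~\ref{sec:any}). A certificate that
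is quadratic in the fluxes imposes any linear relations between them along
all periodic orbits. These relations remove the freedom in the rate
constants, and we obtain a network that admits a periodic orbit iff the
equation is solvable (Theorem~\ref{thm:any}). The two reductions show that
oscillation is undecidable, with or without stability, also for networks of
bounded size and for networks of bounded molecularity
(Theorem~\ref{thm:main}).

For \emph{given} coefficients and initial values, polynomial differential
equations simulate Turing machines \citep{GracaEtAl2008}, and so do
mass-action systems \citep{FagesEtAl2017}. This does not settle our question,
because a network that computes correctly at the intended rate constants may
oscillate at others. Networks that are required to compute correctly at
arbitrary rates compute only piecewise linear functions
\citep{ChenEtAl2023}. The new point here is the control of all rate
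constants. The use of trigonometric functions to single out the integers goes
back to \citet{Richardson1968} and \citet{Adler1969}, and our certificate
pairs a system with its adjoint in the manner of \citet{Bateman1931}. Apart
from textbook facts on differential equations, the proofs use only the
unsolvability of Hilbert's tenth problem.

Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:tests}
constructs the tests. Section~\ref{sec:res} treats resonance,
Section~\ref{sec:stable} attracting orbits and Section~\ref{sec:any}
arbitrary ones. Section~\ref{sec:main} deduces undecidability,
Section~\ref{sec:disc} lists open problems, and Appendix~\ref{app:gain}
bounds the gain of a damped oscillator.

\section{Setting}\label{sec:setting}

A \emph{scheme} on $n$ species is a finite list of \emph{terms}
$(\alpha_r,\gamma_r)\in\Z^n_{\ge0}\times\Z^n$. With rate constants $k_r>0$ it
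defines the system
\begin{equation}\label{eq:sys}
  \dot x=\sum_r\gamma_rv_r,\qquad v_r=k_rx^{\alpha_r},\qquad x\in\R^n_{>0},
\end{equation}
and $v_r$ is the \emph{flux} of term $r$. The scheme is a \emph{network} if
its terms are distinct, $\gamma_r\neq0$ and $\alpha_r+\gamma_r\ge0$. Then
\eqref{eq:sys} is the mass-action system of the reactions
$\alpha_r\to\alpha_r+\gamma_r$. With $|\cdot|$ the $\ell^1$-norm, the
\emph{molecularity} of a network is the largest of the numbers $|\alpha_r|$
and $|\alpha_r+\gamma_r|$. We call the network \emph{conservative} if
$|\alpha_r|=|\alpha_r+\gamma_r|$ for all $r$.

A \emph{cycle} is a nonconstant periodic orbit in the open orthant. Stability
always refers to its stoichiometric class, the translate of
$\operatorname{span}\{\gamma_r\}$ that contains it. A cycle is
\emph{attracting} if it is orbitally asymptotically stable, and
\emph{linearly stable} if the derivative of its return map has spectral
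radius less than one. We consider three properties of a scheme:
\begin{enumerate}[label=(O\arabic*),nosep]
  \item for some rate constants it has a cycle;
  \item for some rate constants it has an attracting cycle;
  \item for some rate constants it has a linearly stable cycle.
\end{enumerate}
Multiplication by a monomial, a standard device
\citep{HangosSzederkenyi2011}, turns schemes into networks.

\begin{lemma}\label{lem:network}
Let $I$ be a set of species of a scheme such that
$\alpha_{ri}+\gamma_{ri}\ge0$ for all $r$ and all $i\notin I$. One can
construct a conservative network, with one more species and no more terms,
that has each of (O1)--(O3) iff the scheme has it. Its molecularity is
bounded in terms of $\#I$ and $\max_r(|\alpha_r|+|\gamma_r|)$.
\end{lemma}

\begin{proof}
Deleting the terms with $\gamma_r=0$ and merging equal terms does not change
the set of vector fields~\eqref{eq:sys}. Add a species $0$ with
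$\alpha_{r0}=0$ and $\gamma_{r0}=-\sum_{i\ge1}\gamma_{ri}$. Let
$M=\max_r|\gamma_r|$, and increase $\alpha_{ri}$ by $M$ for all $r$ and all
$i\in I\cup\{0\}$. The result is a conservative network. Forgetting $x_0$
identifies each of its positive classes with the part
$\sum_{i\ge1}x_i<T$ of a class of the scheme, and every cycle of the scheme
lies in such a part. There the two vector fields differ by the positive
factor $\prod_{i\in I\cup\{0\}}x_i^M$, which changes neither orbits nor
return maps.
\end{proof}

We specify schemes by equations between fluxes. The notation
$V\sim x^\alpha$ introduces a term with flux $V=kx^\alpha$ and a rate
constant of its own. A letter that occurs in several equations always denotes
the same term, and its coefficients form the vector $\gamma_r$. Terms with
$\alpha=0$ are called \emph{constant}. One of them is the \emph{unit term}.
Since a common factor of all rate constants only rescales time, we assume
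that its flux is $1$, and integers in our equations are multiples of this
flux.

For a periodic function $u$ we write $\bar u$ or $\av{u}$ for its mean,
$\tilde u=u-\bar u$, and $\|u\|$ for its supremum norm. We call
$P\in\Z[N_1,\dots,N_m]$ \emph{solvable} if it has a zero in integers
$N_j\ge2$. The theorem of Davis, Putnam, Robinson and Matiyasevich
\citep{Matiyasevich1993} gives, after a shift of the unknowns, the following.

\begin{theorem}[Hilbert's tenth problem]\label{thm:H10}
There is a polynomial $P_0\in\Z[p,N_1,\dots,N_m]$ such that no algorithm
decides, given a positive integer $p$, whether $P_0(p,\cdot)$ is solvable.
\end{theorem}

\section{Tests on the fluxes}\label{sec:tests}

In Sections~\ref{sec:tests}--\ref{sec:stable} the concentrations are written
$(x,y,z)$, with $x$ and $y$ scalar. The \emph{clock} is the planar scheme
\begin{equation}\label{eq:clock}
  \dot x=Y-1+F_0-F_1+F_2-F_3,\qquad \dot y=1-X,\qquad
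  X\sim x,\quad Y\sim y,\quad F_i\sim x^i .
\end{equation}
A scheme is \emph{driven} if:
\begin{enumerate}[label=(H\arabic*),nosep]
  \item its first two equations are~\eqref{eq:clock};
  \item every term has degree at most one in $z$, so that
        $\dot z=J(x,y)z+b(x,y)$;
  \item the vectors $\gamma_r$ span $\R^n$.
\end{enumerate}
A \emph{response} of a driven scheme, at given rate constants, is a cycle
along which $(x,y)$ is nonconstant and the linear system $\dot w=J(x,y)w$ is
exponentially stable.

\begin{lemma}\label{lem:response}
For a driven scheme:
\begin{enumerate}[label=(\alph*),nosep]
  \item every attracting cycle is a response;
  \item along a response, every period of $(x,y)$ is a period of $z$;
  \item a response is linearly stable if $(x,y)$ is a linearly stable cycle
        of the clock.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Gamma$ be an attracting cycle. If $(x,y)$ is constant on $\Gamma$,
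then $z$ solves an autonomous affine system. The functions
$\bar z+c\tilde z$, $0<c<1$, then give other cycles, which tend to $\Gamma$
as $c\to1$. This is impossible, so $(x,y)$ is nonconstant.

Fix $(x_0,y_0,z_0)\in\Gamma$. The set
$S=\{w:(x_0,y_0,z_0+w)\in\Gamma\}$ is finite. Let $\Phi$ be the monodromy
matrix of $\dot w=Jw$ over a period of $\Gamma$. For small $w$, the point
$(x_0,y_0,z_0+w)$ is attracted to $\Gamma$, by (H3), and after $l$ periods it
is at $(x_0,y_0,z_0+\Phi^lw)$. So $\Phi^lw$ is bounded and accumulates only
in $S$. If $w^*$ is an accumulation point, the same argument applied to $cw$
gives $cw^*\in S$ for $0<c<1$, hence $w^*=0$. Thus $\Phi^l\to0$.

(b) If $T$ is a period of $(x,y)$, then $z(t+T)-z(t)$ is a bounded solution
of $\dot w=Jw$ on $\R$, so it vanishes. (c) The variational equation is block
triangular, with the variational equation of the clock and $\dot w=Jw$ on the
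diagonal.
\end{proof}

A \emph{test} for a property of responses is a driven scheme, obtained by
adding species and terms without changing the old equations, such that an old
response extends to a new one, for some values of the new rate constants, iff
it has the property. The new matrix $J$ is block triangular, so every new
response restricts to an old one. Tests added one after another therefore
test the conjunction of their properties. For $\lambda\in\R$ define the
\emph{tilted mean}
\[
  \av{u}_\lambda=\av{ue^{\lambda Y}}/\av{e^{\lambda Y}} .
\]

\begin{theorem}[Flux tests]\label{thm:tests}
Let $u$ be an integer linear combination of the fluxes $v$ of a driven
scheme, and let $\Pi$ be a polynomial with integer coefficients. One can
construct a test for each of the following properties:
\begin{enumerate}[label=(\alph*),nosep]
  \item $\bar u>0$;
  \item $\av{u}_\lambda>0$ for some $\lambda\neq0$ of a prescribed sign;
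  \item $\Pi(\bar v)>0$.
\end{enumerate}
The numbers of new species and terms are bounded, in case (c) in terms of the
degree and the number of variables of $\Pi$.
\end{theorem}

\begin{proof}
In each step below, every new species has a new term that changes only this
species, so (H3) is preserved.

(a) Add the equation $\dot w=u-V$ with $V\sim w$, that is, $\dot w=u-sw$ with
$s>0$. Its linear part is stable, and its periodic solution has
$s\bar w=\bar u$. So $w>0$ requires $\bar u>0$. Conversely, let $U$ be a
periodic primitive of $\tilde u$. Then $w_1=w-\bar u/s-U$ solves
$\dot w_1=-s(w_1+U)$, so $\|w_1\|\le\|U\|$. If $\bar u>0$, it follows that
$w>0$ for small $s$.

(b) Add $\dot w=u\pm(V-V')$ with $V\sim xw$, $V'\sim w$ and the prescribed
sign. Write $V=kXw$, $V'=k'w$ and $Y=k_2y$. Since $X=1-\dot Y/k_2$,
\[
  \frac{d}{dt}\big(we^{\lambda Y}\big)=ue^{\lambda Y}-s\,we^{\lambda Y},
  \qquad \lambda=\pm k/k_2,\quad s=\pm(k'-k).
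\]
The linear part is exponentially stable iff $s>0$. Every $\lambda$ of the
prescribed sign occurs together with every small $s>0$, so the argument
of~(a) applies to $ue^{\lambda Y}$.

(c) Consider first an inequality $\bar v_1\bar v_4>\bar v_2\bar v_3$ between
four fluxes, not necessarily distinct. Add
\[
  \dot w_1=V_2-V_1+E_1-E_2,\qquad \dot w_2=V_3-V_4+E_3-E_4,
\]
with $V_1,V_3\sim w_1$, $V_2,V_4\sim w_2$ and constant terms $E_i$. In flux
coordinates the new diagonal block of $J$ is the constant matrix
\[
  \begin{pmatrix}-\bar V_1&\bar V_2\\ \bar V_3&-\bar V_4\end{pmatrix}
  \diag(h_1,h_2),\qquad h_i=1/\bar w_i .
\]
Its trace is negative, so it is stable iff
$\bar V_1\bar V_4>\bar V_2\bar V_3$, whatever $h$ is. Any positive values of
the $V_i$ occur at a positive equilibrium for suitable $E_i$. It remains to
add, by~(a), tests for $\bar v_1>\bar V_1$, $\bar v_4>\bar V_4$,
$\bar V_2>\bar v_2$ and $\bar V_3>\bar v_3$.

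Now let $\bar v_{r_1}\cdots\bar v_{r_l}$ be a monomial of $\Pi$. Inserting
factors equal to the unit flux, we may assume $l\ge2$. If its coefficient is
positive, introduce constant terms $c_2,\dots,c_l$ and test
\[
  \bar v_{r_1}\bar v_{r_2}>c_2\cdot1,\qquad c_2\bar v_{r_3}>c_3\cdot1,\qquad
  \dots,\qquad c_{l-1}\bar v_{r_l}>c_l\cdot1 .
\]
The possible values of $c_l$ are exactly the positive numbers smaller than
the monomial. If the coefficient is negative, reverse the inequalities; the
possible values are then the numbers larger than the monomial. Replace each
monomial of $\Pi$ by its term $c_l$, and test by~(a) that the resulting
linear form is positive. These tests can all be passed iff $\Pi(\bar v)>0$.
\end{proof}

\section{Resonance}\label{sec:res}

The tests only produce semialgebraic conditions on the mean fluxes. Integers
enter through the harmonics of the clock. Let $\mathcal S_m$ consist
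of~\eqref{eq:clock} and
\begin{equation}\label{eq:core}
  \dot q=\theta-Q-Q',\qquad
  \dot a_j=Y+Q-B_j-A_j',\qquad \dot b_j=A_j-1-B_j'\qquad(1\le j\le m),
\end{equation}
where $\theta$ is a constant term, $Q\sim q$, $Q'\sim qy$,
$A_j,A'_j\sim a_j$ and $B_j,B_j'\sim b_j$. We also include terms
$W_j\sim y$ and constant terms $\eps,\delta,N_j,D_j$, which will occur only
in the tests. The vectors of $F_0,X,Q',A_j',B_j'$ span the whole space, so
$\mathcal S_m$ is driven. The matrix $J$ is block triangular, its entry for
$q$ is negative, and its constant blocks for $(a_j,b_j)$ have negative trace
and positive determinant. So $\dot w=Jw$ is exponentially stable along every
cycle of the clock.

Each of the following conditions, required for all $j$, is a conjunction of
properties from Theorem~\ref{thm:tests} once positive denominators are
cleared. Table~\ref{tab:dict} explains their roles.
\begin{enumerate}[label=(R\arabic*),nosep]
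  \item $\bar F_i<\theta$ for $0\le i\le3$, and $\av{1-2Y}_\lambda>0$ for
        some $\lambda<0$.
  \item $\bar A_j'/\bar A_j$ and $\bar B_j'/\bar B_j$ lie in $(\eps,\delta)$,
        and $\theta<\eps\delta$.
  \item $N_j>3/2$ and $|\bar Y/\bar W_j-1+N_j^{-2}|<\delta$.
  \item $D_j>1+\bar B_j-\bar W_j+\theta/\delta$.
  \item $\av{1+B_j-W_j-D_j}_\lambda>0$ for some $\lambda>0$, and also for
        some $\lambda<0$.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{The parts of $\mathcal S_m$ and the effect of the conditions.}
\label{tab:dict}
\small
\begin{tabular}{@{}ll@{}}
\toprule
part & role\\
\midrule
$(x,y)$, (R1) & clock; $Y$ is a sinusoid up to an error $O(\theta)$\\
$q$ & source of all harmonics of the clock, with $0<Q<\theta$\\
$(a_j,b_j)$, (R2) & resonator of unknown frequency, with gain $O(1/\eps)$\\
$W_j$, (R3) & predicted output of a resonator of frequency $N_j$\\
(R4), (R5) & the prediction is accurate, and some harmonic is amplified\\
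\bottomrule
\end{tabular}
\end{table}

Below, $C$ denotes positive absolute constants, whose value may change from
one occurrence to the next.

\begin{lemma}\label{lem:clock}
Let a cycle of the clock satisfy (R1), with $\theta$ smaller than a suitable
absolute constant. After an increasing affine change of time, it has period
$2\pi$ and:
\begin{enumerate}[label=(\alph*),nosep]
  \item $\tilde Y=-\rho\cos t+r(t)$, where $\rho=1-\min Y\in(\frac12,1)$ and
        $\|r\|+\|\dot r\|+|\bar Y-1|\le C\theta$;
  \item $\av{\dot Y}_\lambda=0$, the number
        $\psi(\lambda)=\av{\tilde Y}_\lambda$ has the sign of $\lambda$, and
        $|\av{u}_\lambda|\le C|\psi(\lambda)|\,\|u\|$ for every continuous
        $2\pi$-periodic function $u$ of mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation for $y$ gives $\bar X=1$. Write $F_i=f_iX^i$. By Jensen's
inequality, $f_i\le\bar F_i<\theta$. Put $F=F_0-F_1+F_2-F_3$, $X=k_1x$,
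$Y=k_2y$ and $\beta=\sqrt{k_1/k_2}$. In the time $s=\sqrt{k_1k_2}\,t$ and the
variables $\xi=(X-1)/\beta$, $\eta=Y-1$, the clock reads
\[
  \xi'=\eta+F,\qquad \eta'=-\xi .
\]
Let $s=0$ at a minimum of $Y$. There $\xi=0$ and $\eta=-\rho$, and
$0<\min Y<\frac12$ by (R1). Variation of constants gives
\begin{equation}\label{eq:voc}
  |\eta(s)+i\xi(s)+\rho e^{is}|\le\int_0^s|F| .
\end{equation}

We first bound $\beta$. We have $\xi'(0)<0$, and as long as $\xi\le0$ we have
$0<X\le1$ and $|F|\le2\theta$, hence
$\xi(s)\le-\frac12\sin s+2\theta s$ for $s\le\pi/2$. So $\xi$ stays negative
on $(0,\pi/2]$, and $\xi(\pi/2)\le-\frac13$. Since $X>0$, this gives
$\beta<3$.

Now $|F|\le C\theta$ as long as $|\xi|\le2$, so the left side
of~\eqref{eq:voc} is at most $C\theta$ on $[0,3\pi]$. Hence, at a time $T$
with $|T-2\pi|\le C\theta$, the orbit returns to the segment $\xi=0$,
$-1<\eta<-\frac14$. On this segment $\xi'<0$. A closed orbit of a planar flow
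meets a transversal segment in at most one point, so $T$ is a period. In the
time $2\pi s/T$, the estimates follow from~\eqref{eq:voc} and $\eta'=-\xi$.

(b) The function $\dot Ye^{\lambda Y}$ has a periodic primitive, which gives
the first claim. The derivative of $\av{u}_\lambda$ in $\lambda$ is the
covariance of $u$ and $Y$ for the tilted mean. So $\psi'>0$, and $\psi(0)=0$.
Since $0<Y<3$, the weight $e^{\lambda Y}/\av{e^{\lambda Y}}$ is at least
$e^{-3}$ for $|\lambda|\le1$. There
$\psi'\ge e^{-3}\av{\tilde Y^2}\ge1/C$ by~(a), so
$|\psi(\lambda)|\ge\min(|\lambda|,1)/C$ for all $\lambda$. On the other hand,
the covariance is at most $3\|u\|$ in absolute value, and
$|\av{u}_\lambda|\le\|u\|$. For $\bar u=0$ this gives
$|\av{u}_\lambda|\le3\min(|\lambda|,1)\|u\|$.
\end{proof}

We now write one resonator in flux coordinates, in the time of
Lemma~\ref{lem:clock}, and drop the index $j$. By
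Lemma~\ref{lem:response}(b), all fluxes of a response are $2\pi$-periodic.
They satisfy $W=\kappa Y$ and
\begin{equation}\label{eq:fluxform}
  \tau_0\dot Q=\theta-Q-\kappa_0QY,\qquad
  \tau_1\dot A=Y+Q-B-\eps_1A,\qquad \tau_2\dot B=A-1-\eps_2B .
\end{equation}
Here $\kappa=\bar W/\bar Y$, $\eps_1=\bar A'/\bar A$ and
$\eps_2=\bar B'/\bar B$ are ratios of mean fluxes, while the time constants
$\tau_i$ are not determined by the mean fluxes. All positive values of
$\kappa,\kappa_0,\eps_i,\tau_i$ occur for suitable rate constants.

We have $\tilde B=\cG(\tilde Y+\tilde Q)$, where $\cG$ multiplies the $l$th
Fourier coefficient by $G(l)$,
\begin{equation}\label{eq:G}
  \frac1{G(l)}=1+(\eps_1+il\tau_1)(\eps_2+il\tau_2)
  =\sigma\Big(1-\frac{l^2}{\nu^2}+2i\zeta\frac l\nu\Big),
\end{equation}
with
\[
  \sigma=1+\eps_1\eps_2,\qquad \nu=\sqrt{\frac{\sigma}{\tau_1\tau_2}},\qquad
  \zeta=\frac{\eps_1\tau_2+\eps_2\tau_1}{2\sqrt{\sigma\tau_1\tau_2}}
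  \ge\sqrt{\frac{\eps_1\eps_2}{\sigma}} .
\]
Let $\|\cG\|$ be the operator norm on continuous functions of mean zero, so
that $|G(1)|\le\|\cG\|$. Since
$\cG(-\rho\cos t)=\re G(1)(\tilde Y-r)+\im G(1)(\dot Y-\dot r)$, we obtain
\begin{equation}\label{eq:split}
\begin{gathered}
  \av{\tilde B-\tilde W}_\lambda=\Delta\,\psi(\lambda)+\av{g}_\lambda,\\
  \Delta=\re G(1)-\kappa,\qquad
  g=\cG(r+\tilde Q)-\re G(1)\,r-\im G(1)\,\dot r,
\end{gathered}
\end{equation}
and $g$ has mean zero.

\begin{theorem}[Resonance criterion]\label{thm:res}
There is a positive integer $K$ such that the following holds for all $m$.
\begin{enumerate}[label=(\alph*),nosep]
  \item For any rate constants, if a response of $\mathcal S_m$ satisfies
        (R1)--(R5), then $\dist(N_j,\Z)\le K\delta N_j^3$ for all $j$.
  \item For any integers $N_j\ge2$ and any $\delta>0$, the other rate
        constants can be chosen so that $\mathcal S_m$ has a response that
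        satisfies (R1)--(R5) and lies over a linearly stable cycle of the
        clock.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By taking $K$ large we may assume that $\delta N^3$ is smaller than any
given absolute constant. By (R2) and (R3), $\delta$, $\eps$ and $\theta$ are
then small, Lemma~\ref{lem:clock} applies, $\zeta\ge\eps/2$ and
$\frac9{10}<\kappa<2$. At a maximum of $Q$ we have $Q+Q'=\theta$, so
$0<Q<\theta$. Hence $\|g\|\le C\theta\|\cG\|$.

By (R4) and (R5), $\av{\tilde B-\tilde W}_\lambda>\theta/\delta$ for a
positive and for a negative $\lambda$. For one of these two values,
$\Delta\psi(\lambda)\le0$, and there~\eqref{eq:split} gives
\[
  \av{g}_\lambda>\theta/\delta+|\Delta|\,|\psi(\lambda)| .
\]
So $\|g\|>\theta/\delta$ and, by Lemma~\ref{lem:clock}(b),
$|\Delta|\le C\|g\|$. Lemma~\ref{lem:gain} gives
$\|\cG\|\le1+1/\zeta\le C/\eps$. Since $\theta<\eps\delta$, we conclude that
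\begin{equation}\label{eq:three}
  |\Delta|\le C\delta,\qquad \|\cG\|\ge\frac1{C\delta},\qquad \zeta\le C\delta,
\end{equation}
where the third bound follows from the second.

Next we locate $\nu$. As $B>0$, its first Fourier coefficient has modulus at
most $\bar B<\bar Y+\bar Q<2$. That of $Y+Q$ has modulus at least
$\rho/2-C\theta>\frac15$. So $|G(1)|\le10$. Also
$\re G(1)=\kappa+\Delta>\frac12$, so $|1/G(1)|<2$, and the real part
of~\eqref{eq:G} gives $\nu^{-2}<3$. Therefore
\[
  |\im G(1)|=|G(1)|^2\,2\sigma\zeta/\nu\le C\delta .
\]
It follows that $|G(1)-\kappa|\le C\delta$ and
$|1/G(1)-1/\kappa|\le C\delta$. Taking real parts and using (R3) and
$1<\sigma<1+\delta^2$, we get $|\nu^{-2}-N^{-2}|\le C\delta$. Hence
\[
  |\nu-N|\le C\delta N^3,\qquad 1<\nu<2N .
\]
Finally, the second bound of Lemma~\ref{lem:gain} and~\eqref{eq:three} give
$\dist(\nu,\Z)\le5\nu^2/\|\cG\|\le C\delta N^2$.

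(b) We choose three small positive numbers $s$, $\eps$ and $\theta$, in this
order. For the clock take $X=x$, $Y=y$ and
\[
  F_0-F_1+F_2-F_3=\theta^2\big(\tfrac23-\tfrac83x+3x^2-x^3\big)
  =\theta^2\big(\tfrac13(x-1)-(x-1)^3\big).
\]
Then $u=3(x-1)$ solves the van der Pol equation
$\ddot u-\frac{\theta^2}3(1-u^2)\dot u+u=0$. For small $\theta$ this equation
has a linearly stable cycle, which tends to the circle of radius $2$ as
$\theta\to0$ \citep[Sections~2.1 and~4.1]{GuckenheimerHolmes1983}. The
corresponding cycle of the clock is positive, with $\min Y\to\frac13$ and
$\bar F_i<C\theta^2$. Since $\av{Y}_\lambda\to\min Y$ as $\lambda\to-\infty$,
it satisfies (R1). Lemma~\ref{lem:clock}, applied with $C\theta^2$ in place
of $\theta$, gives $\|r\|+\|\dot r\|\le C\theta^2$ and
$Y\to Y_*=1-\frac23\cos t$.

Take $\kappa_0=1$ and $\tau_0=\theta$. The periodic solution $Q$ is positive.
Evaluating its equation at the extrema of $Q/\theta-1/(1+Y)$ shows that this
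difference is at most $C\theta$ in absolute value. So $Q/\theta$ tends
uniformly to
\[
  \varphi=\frac1{2-\frac23\cos t}=\sum_{l\ge0}\varphi_l\cos lt .
\]
Expansion in powers of $\cos t$ shows that all $\varphi_l$ are positive, and
$\sum_l\varphi_l=\varphi(0)<\infty$.

For the resonator take $\tau_1=\tau_2=1/(N+s)$ and $\eps_1=\eps_2=2\eps$. As
$\eps\to0$, the numbers $G(l)$ remain bounded uniformly in $l$ and tend to
$G_0(l)=\big(1-l^2/(N+s)^2\big)^{-1}$. Put
\[
  E=\varphi_NG_0(N),\qquad \kappa=\re G(1)-\tfrac34\theta E,\qquad
  D=1+\bar B-\bar W+2\theta/\delta .
\]
Let $\theta\to0$ and then $\eps\to0$. In this limit
$\kappa\to G_0(1)\in(1,\frac43)$, $D\to2-G_0(1)$, and, uniformly in $t$,
\[
  B\to1-\tfrac23G_0(1)\cos t,\qquad A\to1+\frac{2G_0(1)}{3(N+s)}\sin t .
\]
So $\kappa$, $D$, $A$ and $B$ are positive, and (R2)--(R4) hold if $s$ is
small enough.

It remains to check (R5), that is,
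$\av{\tilde B-\tilde W}_\lambda>2\theta/\delta$ for a value of $\lambda$ of
each sign. Let $\av{\cdot}^*_\lambda$ be the tilted mean formed with $Y_*$,
and let $g_*=\cos Nt-\frac12\cos t$. By~\eqref{eq:split}, in the same limit
\begin{equation}\label{eq:limit}
  \frac1\theta\av{\tilde B-\tilde W}_\lambda\to
  E\av{g_*}^*_\lambda+\sum_{l\ge1,\ l\neq N}\varphi_lG_0(l)\av{\cos lt}^*_\lambda .
\end{equation}
As $\lambda\to-\infty$, $\av{g_*}^*_\lambda\to g_*(0)=\frac12$. At
$\lambda=0$ this function vanishes and has the derivative
$\av{g_*Y_*}=\frac16$, because $N\ge2$. So it is positive at some
$\lambda_-<0$ and some $\lambda_+>0$ that depend only on $N$. As $s\to0$ we
have $E\to+\infty$, while the sum in~\eqref{eq:limit} stays bounded. For
small $s$ the right side of~\eqref{eq:limit} therefore exceeds $2/\delta$ at
$\lambda_\pm$. There are finitely many resonators, so one choice of $s$,
$\eps$ and $\theta$ serves them all.
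\end{proof}

\section{Attracting cycles}\label{sec:stable}

The precision $\delta$ in Theorem~\ref{thm:res} is itself a flux. A further
test can therefore require it to be small in terms of the $N_j$, and one
network can examine integers of any size.

\begin{theorem}[Attracting cycles]\label{thm:stable}
There is an algorithm that assigns to every $P\in\Z[N_1,\dots,N_m]$ a
conservative network with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
  \item If $P$ is solvable, the network has a linearly stable cycle for some
        rate constants.
  \item If $P$ is not solvable, it has no attracting cycle for any rate
        constants.
\end{enumerate}
Its numbers of species and reactions are bounded in terms of $m$ and
$\deg P$.
\end{theorem}

\begin{proof}
Let $d\ge1$ bound the degree of $P$, let $L$ be one plus the sum of the
absolute values of its coefficients, and put $S=1+\sum_jN_j$. Add to
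$\mathcal S_m$ tests for (R1)--(R5) and for
\begin{equation}\label{eq:dioph}
  |P(N)|<\tfrac12,\qquad 2dLK\delta S^{d+2}<1,
\end{equation}
and apply Lemma~\ref{lem:network}, with $I$ the set of all species. Since $K$
is a fixed integer, this is an algorithm. It suffices to prove (a) and (b)
for the scheme.

(a) Take for $N$ a zero of $P$ in integers $N_j\ge2$, and choose $\delta$ so
small that~\eqref{eq:dioph} holds. The response of Theorem~\ref{thm:res}(b)
passes all tests, and its extension is linearly stable by
Lemma~\ref{lem:response}(c).

(b) An attracting cycle is a response, by Lemma~\ref{lem:response}(a). It
therefore restricts to a response of $\mathcal S_m$ that satisfies (R1)--(R5)
and~\eqref{eq:dioph}. Let $N^*_j$ be an integer nearest to $N_j$. Then
$N_j^*\ge2$, and $|N_j^*-N_j|\le K\delta S^3$ by Theorem~\ref{thm:res}(a). On
the segment from $N$ to $N^*$ all coordinates lie in $(0,S)$, so
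\[
  |P(N^*)-P(N)|\le dLS^{d-1}\cdot K\delta S^3<\tfrac12 .
\]
The integer $P(N^*)$ has absolute value less than one, so $P$ is solvable.
\end{proof}

\begin{example}[Infinitely many windows]
Take $m=1$ and replace~\eqref{eq:dioph} by $4K\delta N_1^3<1$. Add also the
vacuous test $N_1>0$, so that Lemma~\ref{lem:network} merges the term $N_1$
with no other. In the resulting network, $N_1$ is a ratio of two rate
constants. An attracting cycle exists only if this ratio is within $\frac14$
of an integer, and every integer greater than one occurs. So the set of rate
constants with an attracting cycle has infinitely many connected components.
In particular it is not semialgebraic, in contrast to the sets defined by
conditions on equilibria.
\end{example}

\section{Arbitrary cycles}\label{sec:any}

The tests of Section~\ref{sec:tests} rely on stability, so they do not
address (O1). For (O1) we use an identity that holds for all rate constants.
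Call a scheme \emph{diagonal} if it has one term for each species, with flux
$v_i=k_ix_i^{o_i}$ and $o_i\ge0$. It then reads $\dot x=Mv$ with a square
integer matrix $M$.

Let $\Lambda$ be an integer matrix with as many columns as $M$. The
\emph{double} of $(M,\Lambda)$ has species $x_i$ and $x_i'$, fluxes
$v_i=k_ix_i^{o_i}$ and $v_i'=k_i'(x_i')^{o_i}$, and, with $v^\pm=v\pm v'$,
the equations
\[
  \dot x=Mv^++v^-+\big(\Lambda^{\mathsf T}\Lambda v^+-M^{\mathsf T}v^-\big),
  \qquad
  \dot x'=Mv^++v^--\big(\Lambda^{\mathsf T}\Lambda v^+-M^{\mathsf T}v^-\big).
\]

\begin{lemma}[Certificate]\label{lem:double}
For any rate constants, if $(x,x')$ is a cycle of the double, then $x$ is a
cycle of $\dot x=2Mv$ on which $\Lambda v\equiv0$. Every such cycle $x$
arises in this way.
\end{lemma}

\begin{proof}
The function $H=\sum_i(x_iv_i-x_i'v_i')/(o_i+1)$ satisfies
\[
  \dot H=v\cdot\dot x-v'\cdot\dot x'
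  =v^-\cdot(Mv^++v^-)+v^+\cdot\big(\Lambda^{\mathsf T}\Lambda v^+-M^{\mathsf T}v^-\big)
  =v^-\cdot v^-+\Lambda v^+\cdot\Lambda v^+ .
\]
On a cycle the right side has mean zero, so $v'=v$ and $\Lambda v=0$. Then
$\dot x=\dot x'=2Mv$, and $x$ is nonconstant. For the converse take $k'=k$
and $x'=x$.
\end{proof}

Thus linear relations between fluxes can be imposed at every instant. The
next result shows that such relations can force one flux to be the square of
another.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $f$ be a vector field and $\Psi$ a map on $\R^d$, whose components are
integer polynomials of degree at most two. One can construct a scheme, with
numbers of species and terms bounded in terms of $d$, and with distinguished
fluxes $w=(w_1,\dots,w_d)$, such that the following holds. Along every cycle
of the scheme, for any rate constants, $w$ traces a cycle of $\dot w=f(w)$ in
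$\R^d_{>0}\cap\{\Psi=0\}$. Every such cycle of $f$ is obtained.
\end{proposition}

\begin{proof}
Multiplying $f$ and $\Psi$ by $2$, we may assume that their coefficients are
even. Let $\mathcal L$ consist of the linear forms $w_i$ and $w_i+w_j$,
$i<j$. Let $\mathcal L'$ consist of the forms $\ell$, $\ell+\ell'$ and
$\ell+2\ell'$ with $\ell,\ell'\in\mathcal L$.

We define a diagonal scheme. It has one species with $o=0$ and $\dot x=0$,
which carries the unit term. For each $\ell\in\mathcal L'$ it has one species
with $o=1$ and flux $U_\ell$, and three species with $o=2$ and fluxes
$S_{\ell,0},S_{\ell,1},S_{\ell,2}$. We write $w_i$ for the flux $U_{w_i}$.
For a polynomial $\phi$ of degree at most two, let $[\phi]$ be the linear
form in the fluxes obtained by the substitutions
\[
  w_i^2\mapsto S_{w_i,0},\qquad
  2w_iw_j\mapsto S_{w_i+w_j,0}-S_{w_i,0}-S_{w_j,0}\quad(i<j).
\]
All four species with index $\ell$ have the equation $\dot x=[\ell\circ f]$.
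Let $\Lambda v=0$ consist of $[\Psi]=0$ and the relations
\begin{gather}
  U_\ell=\ell(w),\quad S_{\ell,1}-S_{\ell,0}=2U_\ell+1,\quad
  S_{\ell,2}-S_{\ell,1}=2U_\ell+3\qquad(\ell\in\mathcal L'),\label{eq:cal1}\\
  S_{\ell,0}=2S_{\ell+\ell',0}-S_{\ell+2\ell',0}+2S_{\ell',0}
  \qquad(\ell,\ell'\in\mathcal L).\label{eq:cal2}
\end{gather}
The required scheme is the double. By Lemma~\ref{lem:double} it suffices to
consider the cycles of the diagonal scheme with $\Lambda v=0$.

A cycle $w$ of $f$ in $\R^d_{>0}\cap\{\Psi=0\}$ gives one of them. Take all
rate constants equal to $1$, and give the species of $U_\ell$ and
$S_{\ell,b}$ the positive concentrations $\ell(w)$ and $\ell(w)+b$.

Conversely, consider such a cycle for arbitrary rate constants. The four
species with index $\ell$ differ by constants, so
$S_{\ell,b}=\kappa_b(U_\ell+c_b)^2$ for some $\kappa_b>0$ and $c_b\in\R$
depending on $\ell$. If $U_\ell$ is nonconstant, the last two relations
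in~\eqref{eq:cal1} are identities of polynomials in $U_\ell$. Comparing
coefficients shows that the $\kappa_b$ have a common value $\kappa$, and that
\[
  c_1-c_0=c_2-c_1=1/\kappa,\qquad c_1+c_0=1,\qquad c_2+c_1=3 .
\]
Hence $\kappa=1$ and $c_0=0$, that is, $S_{\ell,0}=\ell(w)^2$.

Some $w_i$ is nonconstant, for otherwise all species would be constant. If
$\ell\in\mathcal L$ and $U_\ell$ is constant, apply~\eqref{eq:cal2} with
$\ell'=w_i$. The three forms on its right side are nonconstant along the
cycle, so again $S_{\ell,0}=\ell(w)^2$. Thus $[\phi]=\phi(w)$ for all $\phi$.
In particular $\Psi(w)=0$, and
\[
  \dot w_i=k_if_i(w),\qquad \dot w_i+\dot w_j=k_{ij}\big(f_i(w)+f_j(w)\big),
\]
where $k_i$ and $k_{ij}$ are the rate constants of $U_{w_i}$ and
$U_{w_i+w_j}$. So $k_i=k_j$ whenever the functions $f_i(w(t))$ and
$f_j(w(t))$ are linearly independent. A cycle of the autonomous system
$\dot w_i=k_if_i(w)$ does not lie on a line, so two of these functions are
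independent. Every other one is zero or independent of one of these two.
Hence $\dot w=kf(w)$ for a single $k>0$.
\end{proof}

\begin{theorem}[Arbitrary cycles]\label{thm:any}
There is an algorithm that assigns to every $P\in\Z[N_1,\dots,N_m]$ a
conservative network that has a cycle for some rate constants iff $P$ is
solvable. Its numbers of species and reactions are bounded in terms of $m$
and $\deg P$.
\end{theorem}

\begin{proof}
Consider, for $1\le j\le m$, the system
\begin{gather*}
  \dot c_0=-s_0,\qquad \dot s_0=c_0,\qquad
  \dot c_j=-N_js_j,\qquad \dot s_j=N_jc_j,\\
  \dot r_j=-N_js_j+Rs_0,\qquad \dot N_j=\dot R=0,
\end{gather*}
with the constraints $c_0^2+s_0^2=c_j^2+s_j^2=1$ and $r_j=c_j+R(1-c_0)$. Add
a constant variable for each monomial in $N$ of degree between $2$ and
$\deg P$, and a quadratic constraint that expresses it as a product of
earlier ones. Then $P(N)=0$ is a linear constraint, which we also impose. As
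coordinates $w$ take $c_j+2$ and $s_j+2$ for $0\le j\le m$, together with
$r_j$, $N_j-1$, $R$ and the monomials. By Proposition~\ref{prop:rigid} and
Lemma~\ref{lem:network}, it suffices to show that there is a cycle with $w>0$
satisfying the constraints iff $P$ is solvable.

On such a cycle we may assume that $c_0=\cos t$ and
$c_j=\cos(N_jt+\phi_j)$. Its period is $2\pi L$ for an integer $L$, and
$LN_j\in\Z$. If $N_j\notin\Z$, then
\[
  0<\sum_{l=0}^{L-1}r_j(2\pi l)=\sum_{l=0}^{L-1}\cos(2\pi lN_j+\phi_j)=0,
\]
which is absurd. So the $N_j$ are integers greater than one, and $P(N)=0$.

Conversely, given such a zero, take $\phi_j=0$ and $R=\max_jN_j^2$. The
inequality $|\sin N_ju|\le N_j|\sin u|$ gives
$1-\cos N_jt\le R(1-\cos t)$. So $r_j\ge1$, and $w>0$.
\end{proof}

\section{Undecidability}\label{sec:main}

There are only finitely many networks with a given number of species and a
given molecularity. Bounding just one of these two numbers does not make the
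problem decidable.

\begin{theorem}[Undecidability]\label{thm:main}
There is an integer $M_0$ such that none of the properties (O1), (O2) and
(O3) is decidable on either of the following classes:
\begin{enumerate}[label=(\alph*),nosep]
  \item conservative networks with at most $M_0$ species and at most $M_0$
        reactions;
  \item conservative networks of molecularity at most $M_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Theorems~\ref{thm:stable} and~\ref{thm:any} to the polynomials
$P_0(p,\cdot)$ of Theorem~\ref{thm:H10}, and recall that (O3) implies (O2).

(b) We encode $p$ by the length of a chain,
\[
  \dot z_1=1-Z_1,\qquad \dot z_i=Z_{i-1}-Z_i\quad(2\le i\le p),\qquad
  \dot z_0=Z_1+\dots+Z_p-Z,
\]
where $Z_i\sim z_i$ and the flux $Z$ is specified below. On a periodic
solution $Z_1=\dots=Z_p=1$, hence $\bar Z=p$.

For (O2) and (O3), let $Z\sim z_0$ and add the chain to $\mathcal S_m$. The
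scheme remains driven, and the chain has an exponentially stable positive
equilibrium for all rate constants. In~\eqref{eq:dioph} replace $P(N)$ by
$P_0(\bar Z,N)$ and $S$ by $1+\bar Z+\sum_jN_j$, and compute $d$ and $L$ from
$P_0$. The proof of Theorem~\ref{thm:stable} then applies unchanged to
$P_0(p,\cdot)$.

For (O1), carry out the construction of Theorem~\ref{thm:any} for
$P_0(N_0,N)$, where $N_0$ is one more constant coordinate $w_i$, with no
variables $c,s,r$ of its own. Add the chain to the resulting scheme, with $Z$
the flux that represents $N_0$. If the old species are constant on a periodic
solution, so are the new ones. Hence every cycle restricts to a cycle of the
old scheme with $N_0=p$. Conversely, every old cycle with $N_0=p$ extends by
constants. So the scheme has a cycle iff $P_0(p,\cdot)$ is solvable.

In both cases, only the chain depends on $p$, and $|\alpha_r|+|\gamma_r|$ is
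bounded independently of $p$. Each of $z_1,\dots,z_p$ is consumed only by its
own linear term, with coefficient one. So Lemma~\ref{lem:network} applies
with $I$ the set of the other species, whose size does not depend on $p$.
\end{proof}

\section{Discussion}\label{sec:disc}

Flux coordinates reduce the local onset of oscillation to finitely many
polynomial conditions. For periodic orbits, the same coordinates show that no
effective reduction of this kind exists. Every checkable sufficient condition
for oscillation misses some oscillating network, and every checkable
obstruction misses some network that cannot oscillate. In particular, for a
decidable relation of inheritance between networks, there is no finite list
of networks from which exactly the oscillating ones are obtained. The
difficulty does not come from complicated dynamics. Up to a change of time,
the networks of Theorem~\ref{thm:stable} are affine systems forced by a
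planar oscillator.

Our constructions leave three problems open. The first is the smallest
molecularity for which Theorem~\ref{thm:main}(b) holds. The common monomial
of Lemma~\ref{lem:network} makes our bound large, and we prove nothing about
bimolecular networks, or about the protein modification networks of
\citet{ConradiShiu2018}. Replacing a reaction by bimolecular steps is not
enough, since slow intermediates may create new oscillations. The second is
the smallest number of species; resonance needs more than two, so the planar
case calls for a different idea. The third is to combine
Theorems~\ref{thm:stable} and~\ref{thm:any} in one family, with a linearly
stable cycle in the solvable case and no cycle at all otherwise. This would
also cover the existence of hyperbolic cycles of arbitrary index, which
neither theorem addresses.

\paragraph{Use of AI tools.}
This text, including its proofs, was written by an AI assistant. No proof
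depends on a machine computation.

\appendix
\section{The gain of a damped oscillator}\label{app:gain}

We record the two elementary estimates used in Theorem~\ref{thm:res}.

\begin{lemma}\label{lem:gain}
Let $\cG$ be given by~\eqref{eq:G}, with $\sigma\ge1$ and $\nu,\zeta>0$. Then
$\|\cG\|\le1+1/\zeta$. If $\nu>1$, then also
$\|\cG\|\dist(\nu,\Z)\le5\nu^2$.
\end{lemma}

\begin{proof}
The operator $\cG$ is convolution on $[0,\infty)$ with
$\sigma^{-1}\nu\chi(\nu t)$, where $\chi''+2\zeta\chi'+\chi=0$, $\chi(0)=0$
and $\chi'(0)=1$. So $\|\cG\|\le\int_0^\infty|\chi|$, and
$\int_0^\infty\chi=1$. For $\zeta\ge1$ we have $\chi\ge0$, and the first
bound follows. For $\zeta<1$ we have
$\chi=\omega^{-1}e^{-\zeta t}\sin\omega t$ with $\omega=\sqrt{1-\zeta^2}$.
The integrals of $\chi$ between consecutive zeros form a geometric sequence
of ratio $-e^{-\pi\zeta/\omega}$ and sum $1$. Hence
\[
  \int_0^\infty|\chi|=\coth\frac{\pi\zeta}{2\omega}
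  \le1+\frac{2\omega}{\pi\zeta}\le1+\frac1\zeta .
\]

For the second bound we may assume $\varrho=\dist(\nu,\Z)>0$. We have
$\|\cG\|\le2\sum_{l\ge1}|G(l)|$ and $|G(l)|\le\nu^2/|\nu^2-l^2|$. Each term
with $l\le2\nu$ is at most $\nu/\varrho$. The other terms sum to at most
$\frac43\nu^2\sum_{l\ge3}l^{-2}\le\nu^2$. Since $\varrho\le\frac12$, this
gives $\|\cG\|\le4\nu^2/\varrho+2\nu^2\le5\nu^2/\varrho$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Adler(1969)]{Adler1969}
A.~Adler. Some recursively unsolvable problems in analysis.
\emph{Proc. Amer. Math. Soc.} 22 (1969), 523--526.

\bibitem[Angeli et~al.(2022)]{AngeliAlRadhawiSontag2022}
D.~Angeli, M.~A. Al-Radhawi and E.~D. Sontag. A robust Lyapunov criterion for
nonoscillatory behaviors in biological interaction networks.
\emph{IEEE Trans. Automat. Control} 67 (2022), 3305--3320.

\bibitem[Banaji(2018)]{Banaji2018}
M.~Banaji. Inheritance of oscillation in chemical reaction networks.
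\emph{Appl. Math. Comput.} 325 (2018), 191--209.

\bibitem[Banaji and Boros(2023)]{BanajiBoros2023}
M.~Banaji and B.~Boros. The smallest bimolecular mass action reaction
networks admitting Andronov--Hopf bifurcation.
\emph{Nonlinearity} 36 (2023), 1398--1433.

\bibitem[Bateman(1931)]{Bateman1931}
H.~Bateman. On dissipative systems and related variational principles.
\emph{Phys. Rev.} 38 (1931), 815--819.

\bibitem[Beldiman and Halanay(2026)]{BeldimanHalanay2026}
M.-M. Beldiman and A.-D. Halanay. Canard explosions in mass-action networks
with one slow direction. arXiv:2611.15129, 2026.

\bibitem[Chen et~al.(2023)]{ChenEtAl2023}
H.-L. Chen, D.~Doty, W.~Reeves and D.~Soloveichik. Rate-independent
computation in continuous chemical reaction networks.
\emph{J. ACM} 70 (2023), no.~3.

\bibitem[Clarke(1980)]{Clarke1980}
B.~L. Clarke. Stability of complex reaction networks.
\emph{Adv. Chem. Phys.} 43 (1980), 1--215.

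\bibitem[Conradi and Shiu(2018)]{ConradiShiu2018}
C.~Conradi and A.~Shiu. Dynamics of posttranslational modification systems:
recent progress and future directions.
\emph{Biophys. J.} 114 (2018), 507--515.

\bibitem[Errami et~al.(2015)]{ErramiEtAl2015}
H.~Errami, M.~Eiswirth, D.~Grigoriev, W.~M. Seiler, T.~Sturm and A.~Weber.
Detection of Hopf bifurcations in chemical reaction networks using convex
coordinates. \emph{J. Comput. Phys.} 291 (2015), 279--302.

\bibitem[Fages et~al.(2017)]{FagesEtAl2017}
F.~Fages, G.~Le~Guludec, O.~Bournez and A.~Pouly. Strong Turing completeness
of continuous chemical reaction networks and compilation of mixed
analog-digital programs. In \emph{Computational Methods in Systems Biology},
Lecture Notes in Comput. Sci. 10545, Springer, 2017, 108--127.

\bibitem[Feinberg(2019)]{Feinberg2019}
M.~Feinberg. \emph{Foundations of Chemical Reaction Network Theory}.
Springer, 2019.

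\bibitem[Gra\c{c}a et~al.(2008)]{GracaEtAl2008}
D.~S. Gra\c{c}a, M.~L. Campagnolo and J.~Buescu. Computability with
polynomial differential equations.
\emph{Adv. in Appl. Math.} 40 (2008), 330--349.

\bibitem[Guckenheimer and Holmes(1983)]{GuckenheimerHolmes1983}
J.~Guckenheimer and P.~Holmes. \emph{Nonlinear Oscillations, Dynamical
Systems, and Bifurcations of Vector Fields}. Springer, 1983.

\bibitem[Hangos and Szederk\'enyi(2011)]{HangosSzederkenyi2011}
K.~M. Hangos and G.~Szederk\'enyi. Mass action realizations of reaction
kinetic system models on various time scales.
\emph{J. Phys. Conf. Ser.} 268 (2011), 012009.

\bibitem[Matiyasevich(1993)]{Matiyasevich1993}
Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem[P\'ota(1983)]{Pota1983}
G.~P\'ota. Two-component bimolecular systems cannot have limit cycles: a
complete proof. \emph{J. Chem. Phys.} 78 (1983), 1621--1622.

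\bibitem[Richardson(1968)]{Richardson1968}
D.~Richardson. Some undecidable problems involving elementary functions of a
real variable. \emph{J. Symbolic Logic} 33 (1968), 514--520.

\bibitem[Tarski(1951)]{Tarski1951}
A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}.
University of California Press, 1951.

\bibitem[Vassena(2026)]{Vassena2026}
N.~Vassena. Sequential and distributive dual futile cycle: Hopf bifurcation
can occur under parameter-rich kinetics but cannot occur under mass action
kinetics. arXiv:2608.27081, 2026.

\end{thebibliography}

\end{document}
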